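\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hw}{\hat{\omega}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Symmetry breaking for dielectric resonances]{A short proof of symmetry breaking for nonlinear dielectric resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari and Li proved that the principal resonance of a symmetric three-dimensional dimer of high-index Kerr resonators undergoes a symmetry-breaking bifurcation. We give a short, self-contained proof of their theorem. We normalize the even and odd parts of the field separately and give them independent eigenvalues. The implicit function theorem solves the resulting system, and the asymmetric states are the zeros of one scalar function, the difference of the two eigenvalues. Of the two sign conditions in the original theorem, one turns out to be automatic and the other unnecessary. The same normalization recovers the existence theorems in two and three dimensions, and the absence of symmetry breaking on the small-amplitude principal branches in two dimensions.
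\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dielectric particle with a large refractive index can trap light whose wavelength far exceeds its size \cite{KMB}. The trapped field alters the index through the Kerr effect, so the resonant frequencies depend on the intensity. When two particles are mirror images of each other, this can produce a resonant state that lives mostly on one of them.

At high contrast, the linear resonances are governed by the spectrum of the Newtonian potential \cite{ADF,ALZ}. Asymptotic expansions for nonlinear resonators were derived in \cite{MMS,AK}. Ammari and Li \cite{AL} then proved that nonlinear dielectric resonances exist and, as their main result, that the symmetric branch of a three-dimensional dimer has a secondary bifurcation. The purpose of this paper is to give a simpler proof.

\subsection{Main results and layout}

We study outgoing solutions of
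\[
-\Delta u-\omega^2u=\omega^2\tau\chi_D(1+|u|^2)u\quad\text{in }\R^d,\qquad d=2,3,
\]
where $D$ is the set occupied by the particles and the contrast $\tau$ is large. Our main result, Theorem~\ref{thm:main}, concerns a symmetric $D\subset\R^3$ whose two leading Newtonian eigenvalues are close. It shows that the small resonant states near these eigenvalues form exactly three branches. One is even, one is odd, and the third is asymmetric and leaves the even branch in a pitchfork. This contains \cite[Theorem~4.12]{AL} with its asymptotic formulas; Remark~\ref{rem:compare} compares the hypotheses.

The proof starts by writing $u=p_+e^{i\theta}v_++p_-v_-$, with $v_+$ even and $v_-$ odd. The even part of $|u|^2u$ is visibly divisible by $p_+$, and the odd part by $p_-$. We cancel these factors before solving anything, and we allow the two equations to have different eigenvalues $\mu_+$ and $\mu_-$. Each equation is then a perturbation of a simple, well-separated eigenvalue. It remains to solve $\mu_+=\mu_-$. At infinite contrast, the imaginary part of this equation leaves two possible phases. The Perron--Frobenius theorem excludes one, and at the other the equation is monotone in $p_+^2$.

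Section~\ref{sec:prelim} sets up the problem and proves two elementary lemmas. Section~\ref{sec:exist} recovers the existence theorems \cite[Theorems~3.5 and~3.6]{AL}. Section~\ref{sec:3d} proves the main theorem and does not depend on Section~\ref{sec:exist}. Section~\ref{sec:2d} recovers the two-dimensional result \cite[Theorem~4.14]{AL}. No result of \cite{AL} is used in the proofs.

\subsection{Related works}

The formulation, the bifurcation picture and its coefficients are due to \cite{AL}. That paper adapts the analysis of double-well Schr\"odinger equations by Kirr, Kevrekidis, Shlizerman and Weinstein \cite{KKSW}. It first eliminates the complement of the two leading modes. It then determines the parity of every derivative of the remainder, deduces the form of the power series of the reduced equations, and inverts a $4\times4$ Jacobian. Cancelling the amplitudes first makes these steps unnecessary. From \cite{KKSW,AL} we keep the polar coordinates and the continuation of a nondegenerate zero of the reduced problem.

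Other treatments of the Schr\"odinger problem use an eigenvalue crossing for the linearized operator \cite{KKP} or a semiclassical two-level reduction \cite{FS}. For dielectric dimers, the branches have been computed numerically in \cite{AGL}. Symmetry breaking in the related capacitance model is studied in \cite{AT}.

Several of our tools are classical. Division by the amplitude is the device of Crandall and Rabinowitz \cite{CR}. At the bifurcation point, our system pairs an even solution with an odd null vector, as does the extended system of Werner and Spence \cite{WS}. Perron--Frobenius arguments, and the use of the modulus of an eigenfunction as a trial function, are standard in the study of ground states. Our contribution is to combine these tools through the system with two independent eigenvalues.

\subsection*{Notation}

We write $X=L^\infty(D;\C)$, and $\|\cdot\|$ denotes its norm and the associated operator norms. The $L^2(D)$ norm is $\|\cdot\|_2$, and $\langle f,g\rangle=\int_D\bar fg$. We put $\vp^\perp=\{h\in X:\langle\vp,h\rangle=0\}$. Normalized eigenfunctions are real and have unit $L^2$ norm. Analytic means real analytic, and square roots are principal.

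\section{Problem formulation and preliminaries}\label{sec:prelim}

\subsection{The resonance problem}

Let $D\subset\R^d$ be bounded and open with smooth boundary. It need not be connected. Define
\[
K^\omega f(x)=\int_DG^\omega(x-y)f(y)\,dy,\qquad
G^\omega(x)=\begin{cases}\frac i4H_0^{(1)}(\omega|x|),&d=2,\\[2pt] e^{i\omega|x|}/(4\pi|x|),&d=3.\end{cases}
\]
As in \cite{AL}, $\omega$ is a \emph{resonance} with \emph{resonant state} $u\ne0$ if $u=\tau\omega^2K^\omega[u+|u|^2u]$ on $D$. With $\eps=\tau^{-1/2}$ and $\hw=\omega/\eps$, this reads
\begin{equation}\label{eq:LS}
\mu u=K^{\eps\hw}\big[u+|u|^2u\big],\qquad \mu=\hw^{-2}.
\end{equation}
Multiplying $u$ by a constant phase preserves solutions, and so does $(\omega,u)\mapsto(-\bar\omega,\bar u)$. We therefore assume $\Re\hw\ge0$ throughout. Since $K^\omega$ maps $L^2(D)$ into $H^2(D)\subset X$, the solutions in $X$ and in $H^2(D)$ are the same. We work in $X$.

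For $d=3$, the Newtonian potential $K=K^0$ is compact, self-adjoint and positive on $L^2(D)$. Its eigenvalues are $\lambda_0\ge\lambda_1\ge\dots>0$. Put $\ell=\operatorname{diam}D$. Direct estimates of the kernels give
\begin{equation}\label{eq:kernel}
\|K\|_{L^2\to X}^2\le1+|D|,\qquad
\|\partial_\omega^kK^\omega\|\le e\,\ell^k\|K\|\quad(\ell|\omega|\le1,\ k\ge0).
\end{equation}

We use the Perron--Frobenius theorem in the following form \cite[Theorem~XIII.43]{RS}. The largest eigenvalue of a compact, positive, self-adjoint integral operator with a strictly positive kernel is simple, and it has a positive eigenfunction.

\subsection{Two perturbation lemmas}

\begin{lemma}\label{lem:linear}
Let $T$ be a self-adjoint operator on a closed subspace $H\subset L^2(D)$ that maps $H$ boundedly into $X$. Let $\vp\in H\cap X$ satisfy $T\vp=\lambda\vp$ and $\|\vp\|_2=1$. Suppose that $\mu\in\C$ has distance at least $\gamma>0$ from $0$ and from the spectrum of $T$ on the orthogonal complement of $\vp$. The following holds with $C$ depending only on $\gamma$ and on bounds for $|D|$, $\|T\|_{H\to X}$ and $\|\vp\|$.
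\begin{enumerate}
\item[(a)] The map $(h,\nu)\mapsto(\mu-T)h+\nu\vp$ is an isomorphism from $(H\cap\vp^\perp)\times\C$ onto $H\cap X$, with inverse bounded by $C$.
\item[(b)] If $0\ne u\in H\cap X$ and $\|(\mu-T)u\|\le\eta\|u\|$ with $\eta\le1/C$, then $c=\langle\vp,u\rangle\ne0$ and $\|u/c-\vp\|+|\mu-\lambda|\le C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $(\mu-T)h+\nu\vp=f$ forces $\nu=\langle\vp,f\rangle$. The spectral theorem then gives a unique $h$, with $\|h\|_2\le\|f\|_2/\gamma$, and the identity $\mu h=Th+f-\nu\vp$ bounds $\|h\|$. This proves (a).

For (b), write $u=c\vp+h$, so that $(\mu-T)u=(\mu-T)h+c(\mu-\lambda)\vp$. By (a), $\|h\|+|c||\mu-\lambda|\le C\eta\|u\|$. For small $\eta$ this gives $\|u\|\le2|c|\|\vp\|$, and we divide by $|c|$.
\end{proof}

The second lemma is the implicit function theorem with its constants displayed.

\begin{lemma}\label{lem:ift}
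Let $L$ be an isomorphism of real Banach spaces with $\|L^{-1}\|\le C_0$. Let $F(w,t)$ be analytic for $\|w\|\le r_0$ and $t$ in an open subset of $\R^n$. Suppose that
\[
\|\partial_wF-L\|\le\frac1{2C_0},\qquad\|F(0,t)\|\le\frac{r_0}{4C_0}.
\]
Then $F(\cdot,t)$ has exactly one zero $w(t)$ with $\|w\|\le r_0$. It is analytic, and
\[
\|w(t)\|\le2C_0\|F(0,t)\|,\qquad\|\partial_{t_j}w\|\le2C_0\|\partial_{t_j}F\|.
\]
Its second derivatives are bounded in terms of $C_0$ and the first two derivatives of $F$.
\end{lemma}

\begin{proof}
The map $w\mapsto w-L^{-1}F(w,t)$ sends the ball into itself and has Lipschitz constant at most $1/2$. This gives the zero and its bound. Since $\|(\partial_wF)^{-1}\|\le2C_0$, the analytic implicit function theorem applies. Now differentiate $F(w(t),t)=0$ twice.
\end{proof}

\section{Existence of nonlinear dielectric resonances}\label{sec:exist}

The constants in this section may depend on $D$. In both dimensions we shall put \eqref{eq:LS} in the form
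\begin{equation}\label{eq:pencil}
\mathcal A_\tau(m)u=\mathcal B_\tau(m)\big[|u|^2u\big].
\end{equation}
Here $\mathcal A_\tau(m)$ and $\mathcal B_\tau(m)$ are uniformly bounded operators on $X$. They are holomorphic in $m$ on a fixed disc about a point $\lambda$, and jointly analytic in $(m,\tau)$.

\begin{proposition}\label{prop:one}
Suppose that $\|\mathcal A_\tau-\mathcal A\|\le\sigma_\tau\to0$ on the disc as $\tau\to\infty$, and that $\mathcal A(\lambda)\vp=0$ with $\|\vp\|_2=1$. Suppose also that
\[
L(h,\nu)=\mathcal A(\lambda)h+\nu\mathcal A'(\lambda)\vp
\]
is an isomorphism from $\vp^\perp\times\C$ onto $X$. Then, for small $a$ and large $\tau$, equation \eqref{eq:pencil} has solutions $(m,av)$ with $\langle\vp,v\rangle=1$, where $(m,v)$ is analytic in $(a^2,\tau)$. They satisfy
\[
(m,v)=(m_*,\vp_*)+O(a^2),\qquad(m_*,\vp_*)=(\lambda,\vp)+O(\sigma_\tau),\qquad\mathcal A_\tau(m_*)\vp_*=0.
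\]
There is $r_1>0$, independent of $\tau$, such that every nontrivial solution with $|m-\lambda|+\|u\|\le r_1$ is one of these, up to a phase.
\end{proposition}

\begin{proof}
Put $s=a^2$, $v=\vp+h$, $m=\lambda+\nu$ and $w=(h,\nu)$. After division by $a$, the equation is
\[
F:=\mathcal A_\tau(m)v-s\,\mathcal B_\tau(m)\big[|v|^2v\big]=0.
\]
Cauchy's estimates give $\partial_wF-L=O(\|w\|+|s|+\sigma_\tau)$. Also $F|_{w=0}=O(|s|+\sigma_\tau)$ and $\partial_sF=O(1)$. Lemma~\ref{lem:ift} gives the solutions and the estimates, with $(m_*,\vp_*)$ the value at $s=0$.

Conversely, rotate a solution so that $u=a\vp+h$ with $a\ge0$ and $h\in\vp^\perp$. Then $L(h,0)=\mathcal A(\lambda)u=O(r_1+\sigma_\tau)\|u\|$. Hence $a>0$ and $h/a$ is small, so the uniqueness in Lemma~\ref{lem:ift} applies.
\end{proof}

The normalization constant $\mathcal N=\|u\|_2^2=s\|v\|_2^2$ has positive derivative in $s$, so it can replace $a$ as the parameter.

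\subsection{Three-dimensional case}

\begin{theorem}\label{thm:3d}
Let $\lambda$ be a simple eigenvalue of $K$ with normalized eigenfunction $\vp$. For small $a>0$ and large $\tau$, there is a branch of resonances with $\langle\vp,u\rangle=a$. It is analytic in $(a,\tau)$ and locally unique up to a phase. It satisfies
\begin{equation}\label{eq:branch}
\omega=\omega_*(\tau)\big(1+O(a^2)\big),\qquad u=a\vp_*(\tau)+O(a^3),
\end{equation}
where $(\omega_*,\vp_*)$ is a linear resonant pair with $\vp_*=\vp+O(\tau^{-1/2})$ and
\[
\omega_*=\frac1{\sqrt{\lambda\tau}}-\frac{i}{8\pi\lambda^2\tau}\Big(\int_D\vp\Big)^2+O(\tau^{-3/2}).
\]
\end{theorem}

\begin{proof}
Take $m=\mu$, $\mathcal B_\tau=K^{\eps/\sqrt m}$ and $\mathcal A_\tau=m-\mathcal B_\tau$. Then $\mathcal A=m-K$ and $\sigma_\tau=O(\eps)$, and $L$ is invertible by Lemma~\ref{lem:linear}(a). Pair the linear equation with $\vp$ and use $K^\omega f=Kf+\frac{i\omega}{4\pi}\int_Df+O(|\omega|^2)\|f\|$. This gives
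\[
m_*=\lambda+\frac{i\eps}{4\pi\sqrt\lambda}\Big(\int_D\vp\Big)^2+O(\eps^2),
\]
and $\omega_*=\eps/\sqrt{m_*}$.
\end{proof}

\subsection{Two-dimensional case}

Here $K$ has kernel $-\frac1{2\pi}\ln|x-y|$. Let $Pf$ be the mean of $f$ over $D$, and let $\widetilde K=(1-P)K$ act on functions of mean zero. Put $\Lambda=|D|\ln\tau/(4\pi)$. When $|\mu|$ is bounded below, the expansion of $H_0^{(1)}$ at the origin gives
\begin{equation}\label{eq:log}
K^{\eps\hw}=K+\beta P+O(\eps),\qquad\beta=\Lambda+O\big(1+\big|\ln|\mu|\big|\big).
\end{equation}

\begin{theorem}\label{thm:2d}
The existence, local uniqueness and expansions \eqref{eq:branch} hold for $d=2$, with $\vp_*=\vp+O(1/\ln\tau)$, in each of the following cases.
\begin{enumerate}
\item[(I)] $\vp=|D|^{-1/2}$ and $\omega_*=(\tau\Lambda)^{-1/2}\big(1+O(\ln\ln\tau/\ln\tau)\big)$.
\item[(II)] $\vp$ is a normalized eigenfunction of $\widetilde K$ with simple eigenvalue $\lambda>0$, and $\omega_*=(\tau\lambda)^{-1/2}\big(1+O(1/\ln\tau)\big)$.
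\end{enumerate}
\end{theorem}

\begin{proof}
For (I), take $m=\mu/\Lambda$, $\mathcal B_\tau=K^{\eps\hw}/\Lambda$ and $\mathcal A_\tau=m-\mathcal B_\tau$, with $\lambda=1$. By \eqref{eq:log}, $\mathcal A=m-P$ and $\sigma_\tau=O(\ln\Lambda/\Lambda)$. Lemma~\ref{lem:linear}(a) applies with $T=P$. Moreover, $\vp_*-\vp=m_*^{-1}(1-P)\mathcal B_\tau\vp_*=O(1/\Lambda)$.

For (II), apply the invertible operator $Q=1-P+P/\Lambda$ to \eqref{eq:LS}. Thus $m=\mu$, $\mathcal B_\tau=QK^{\eps\hw}$ and $\mathcal A_\tau=mQ-\mathcal B_\tau$. Then $\mathcal A=(1-P)(m-K)-P$ and $\sigma_\tau=O(1/\Lambda)$. In the equation $L(h,\nu)=f$, the mean part gives $Ph=-Pf$. The mean-zero part is then uniquely solvable by Lemma~\ref{lem:linear}(a) with $T=\widetilde K$.
\end{proof}

\section{Symmetry breaking in a resonator dimer}

Suppose now that $D$ is invariant under $x_1\mapsto-x_1$. Let $\mathcal R$ be the corresponding reflection of functions, and let $X_+$ and $X_-$ be the even and odd subspaces of $X$. The operators $K^\omega$ preserve both subspaces.

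\subsection{Three-dimensional case}\label{sec:3d}

By Perron--Frobenius, $\lambda_+:=\lambda_0$ is simple, and its normalized eigenfunction $\vp_+>0$ is even. As in \cite{AL}, we make the following assumption.

\begin{assumption}\label{ass}
The second eigenvalue $\lambda_-:=\lambda_1$ is simple, and its normalized eigenfunction $\vp_-$ is odd.
\end{assumption}

Fix $M\ge1$ such that
\[
|D|\le M,\qquad\lambda_--\lambda_2\ge1/M.
\]
In this subsection, $C$ and $O(\cdot)$ depend only on $M$, whereas $O_D(\cdot)$ may depend on $D$. By \eqref{eq:kernel}, $1/M\le\lambda_\pm\le C$ and $\|\vp_\pm\|\le C$. Define
\[
\delta=\lambda_+-\lambda_->0,\qquad A_{jk}=\int_D\vp_j^2\vp_k^2\quad(j,k=\pm),\qquad
\kappa_\pm=3\lambda_\mp A_{+-}-\lambda_\pm A_{\pm\pm}.
\]
We shall take $\delta$ small in terms of $M$. For well-separated particles, this condition and Assumption~\ref{ass} always hold; see Appendix~\ref{app}. A small splitting already determines the signs of the coefficients.

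\begin{lemma}\label{lem:overlap}
We have $A_{++}\ge1/M$ and $A_{+-},A_{--}=A_{++}+O(\sqrt\delta)$. Consequently, $\kappa_\pm=\kappa+O(\sqrt\delta)$, where $\kappa:=2\lambda_+A_{++}\ge2/M^2$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. The function $f=|\vp_-|$ is even, hence orthogonal to $\vp_-$. Put $a=\langle\vp_+,f\rangle\in[0,1]$. Since the kernel of $K$ is positive,
\[
\lambda_-=\langle\vp_-,K\vp_-\rangle\le\langle f,Kf\rangle\le a^2\lambda_++(1-a^2)\lambda_2.
\]
Thus $1-a^2\le M\delta$, and $\|f-\vp_+\|_2^2=2(1-a)\le2M\delta$. The estimates follow because $f^2=\vp_-^2$ and $\|\vp_\pm\|\le C$.
\end{proof}

We now split the equation by parity. If $u=u_++u_-$ with $u_\pm\in X_\pm$, then the even and odd parts of $|u|^2u$ are
\begin{equation}\label{eq:cubic}
\big(|u_\pm|^2+2|u_\mp|^2\big)u_\pm+u_\mp^2\,\overline{u_\pm}.
\end{equation}
For real $p_\pm$ and $\theta$, write
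\begin{equation}\label{eq:ansatz}
u=p_+e^{i\theta}v_++p_-v_-,\qquad v_\pm\in X_\pm,\qquad\langle\vp_\pm,v_\pm\rangle=1.
\end{equation}
Put $s_\pm=p_\pm^2$, $|s|=|s_+|+|s_-|$ and $z_\pm=s_\pm e^{\pm2i\theta}$. Consider the two equations
\begin{equation}\label{eq:system}
\mu_\pm v_\pm=K^{\eps/\sqrt{\mu_\pm}}\Big[v_\pm+\big(s_\pm|v_\pm|^2+2s_\mp|v_\mp|^2\big)v_\pm+z_\mp v_\mp^2\,\overline{v_\pm}\Big].
\end{equation}
For $\Re\mu>0$, formula \eqref{eq:cubic} relates them to \eqref{eq:LS} as follows.
\begin{itemize}
\item If $p_+p_-\ne0$, then \eqref{eq:LS} is equivalent to \eqref{eq:system} with $\mu_+=\mu_-=\mu$.
\item If $p_\pm\ne0=p_\mp$, then \eqref{eq:LS} is equivalent to the single equation with index $\pm$, with $\mu_\pm=\mu$. That equation then involves neither $v_\mp$ nor $\theta$.
\end{itemize}
We first solve \eqref{eq:system} without requiring $\mu_+=\mu_-$. This needs no lower bound on $\delta$, because $\lambda_+$ and $\lambda_-$ belong to different parity classes.

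\begin{proposition}\label{prop:system}
There is $r_0>0$, depending only on $M$, such that the following holds for $|s|+\ell|\eps|\le1/C$ and all $\theta$. The system \eqref{eq:system} has exactly one solution with $v_\pm$ as in \eqref{eq:ansatz} and
\[
\|v_\pm-\vp_\pm\|+|\mu_\pm-\lambda_\pm|\le r_0.
\]
The same is true of the single equation with index $\pm$ when $s_\mp=0$. The solution is analytic in $(s_+,s_-,\theta,\eps)$ and $\pi$-periodic in $\theta$. It satisfies
\begin{equation}\label{eq:size}
\|v_\pm-\vp_\pm\|+|\mu_\pm-\lambda_\pm|=O(|s|+\ell|\eps|),\qquad\partial_s\mu_\pm=O(1).
\end{equation}
For $\eps=0$, it is real whenever $\sin2\theta=0$, and
\begin{equation}\label{eq:mu}
\mu_\pm=\lambda_\pm\big(1+A_{\pm\pm}s_\pm+A_{+-}(2s_\mp+z_\mp)\big)+R_\pm,
\end{equation}
where $R_\pm$ and $\partial_\theta R_\pm$ are $O(|s|^2)$, and $\partial_sR_\pm=O(|s|)$.
\end{proposition}

\begin{proof}
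Write $v_\pm=\vp_\pm+h_\pm$ and $\mu_\pm=\lambda_\pm+\nu_\pm$. Take $w=(h_\pm,\nu_\pm)$ as the unknown, and regard $t=(s_+,s_-,z_+,z_-,\ell\eps)$ as a vector of independent parameters. Let $F(w,t)\in X_+\times X_-$ be the difference of the two sides of \eqref{eq:system}. Then $F$ is analytic and $F(0,0)=0$. By \eqref{eq:kernel}, its first two derivatives are $O(1)$ for $\|w\|+|t|\le1/C$.

The derivative $L=\partial_wF(0,0)$ is the direct sum of the two maps
\[
(h_\pm,\nu_\pm)\mapsto(\lambda_\pm-K)h_\pm+\nu_\pm\vp_\pm.
\]
Lemma~\ref{lem:linear}(a), applied in each parity class with $\gamma=1/M$, gives $\|L^{-1}\|\le C$. Hence Lemma~\ref{lem:ift} applies, both to the system and to the single equations. It gives the solution, the bounds \eqref{eq:size}, and $\partial_t^2w=O(1)$. If $\eps=0$ and $z_\pm$ are real, the complex conjugate is also a solution, so the solution is real by uniqueness.

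For $\eps=0$, pair \eqref{eq:system} with $\vp_\pm$. Since $K$ is self-adjoint, $\mu_\pm$ equals $\lambda_\pm$ times the inner product of $\vp_\pm$ with the bracket. As $v_\pm=\vp_\pm+O(|t|)$, this gives \eqref{eq:mu} with $R_\pm=O(|t|^2)$. The bound on $\partial_t^2w$ then gives $\partial_tR_\pm=O(|t|)$. Finally, use the chain rule with $\partial_st=O(1)$ and $\partial_\theta t=O(|s|)$.
\end{proof}

These functions account for all small solutions in the frequency window
\[
\Omega=\Big\{\hw:\ \Re\hw\ge0,\ \dist\big(\hw^{-2},\sigma(K)\setminus\{\lambda_+,\lambda_-\}\big)\ge\tfrac1{2M}\Big\}.
\]

\begin{lemma}\label{lem:capture}
Let $(\hw,u)$ be a nontrivial solution of \eqref{eq:LS} with $\hw\in\Omega$ and $\eta:=\|u\|^2+\ell\eps\le1/C$. Up to a phase, $u$ has the form \eqref{eq:ansatz} with $v_\pm$ from Proposition~\ref{prop:system}. Moreover, $\mu=\mu_\pm$ whenever $p_\pm\ne0$.
\end{lemma}

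\begin{proof}
Since $0\in\sigma(K)$, we have $|\hw|^2\le2M$. Every term in \eqref{eq:cubic} contains $u_\pm$ or its conjugate as a factor. Therefore \eqref{eq:LS} and \eqref{eq:kernel} give
\[
\|(\mu-K)u_\pm\|\le C\eta\|u_\pm\|.
\]
If $u_\pm\ne0$, Lemma~\ref{lem:linear}(b) shows that $c_\pm=\langle\vp_\pm,u\rangle\ne0$, and that $(u_\pm/c_\pm,\mu)$ lies within $C\eta$ of $(\vp_\pm,\lambda_\pm)$. Rotate $u$ so that $c_-=p_-$ is real, and write $c_+=p_+e^{i\theta}$. Then $|s|\le\|u\|_2^2\le M\eta$, and the uniqueness in Proposition~\ref{prop:system} applies.
\end{proof}

The asymmetric states thus correspond to the zeros, with $s_+,s_->0$, of
\[
\Phi(s_+,s_-,\theta,\eps)=\mu_+-\mu_-.
\]
From now on we choose three small positive constants, in this order. First $\rho$ depends on $M$, then $\delta_0$ depends on $M$ and $\rho$, and finally $\eps_D$ depends on $D$. We assume $\delta\le\delta_0$.

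\begin{lemma}\label{lem:zeros}
For $0\le s_-\le\rho$ and $|\eps|\le\eps_D$, the function $\Phi$ has exactly one zero $(s_+,\theta)=(S,\Theta)$ in $[0,2\rho]\times\R/\pi\mathbb Z$. The functions $S$ and $\Theta$ are analytic in $(s_-,\eps)$, with $S>0$ and $\partial_{s_-}S>0$. For $\eps=0$, we have $\Theta=0$ and
\begin{equation}\label{eq:S}
S(0,0)=\frac\delta{\kappa_+}+O(\delta^2),\qquad\partial_{s_-}S(s_-,0)=\frac{\kappa_-}{\kappa_+}+O(\delta+s_-).
\end{equation}
\end{lemma}

\begin{proof}
We take $\eps=0$ in the first three steps. At $s=0$ we have $\Phi=\delta\ne0$.

\smallskip
\noindent\emph{Step 1: the imaginary part.} By \eqref{eq:mu},
\[
\Im\Phi=-A_{+-}(\lambda_-s_++\lambda_+s_-)\sin2\theta+\Im(R_+-R_-).
\]
The last term vanishes when $\sin2\theta=0$, and its $\theta$-derivative is $O(|s|^2)$. It is therefore $O(|s|^2|\sin2\theta|)$. By Lemma~\ref{lem:overlap}, the first term dominates. So for $s\ne0$, the function $\Im\Phi$ vanishes only at $\theta=0$ and $\theta=\pi/2$ modulo $\pi$, and $\partial_\theta\Im\Phi<0$ at $\theta=0$.

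\smallskip
\noindent\emph{Step 2: $\theta=\pi/2$.} Here $v_\pm$ are real and $z_\pm=-s_\pm$, so \eqref{eq:system} becomes
\[
\mu_\pm v_\pm=K[Vv_\pm],\qquad V=1+s_+v_+^2+s_-v_-^2.
\]
Thus $V^{1/2}v_+$ and $V^{1/2}v_-$ are independent eigenfunctions of the same operator $V^{1/2}KV^{1/2}$. By the min--max principle, its third eigenvalue is at most $\|V\|\lambda_2=\lambda_2+O(\rho)$. This is smaller than $\mu_\pm=\lambda_\pm+O(\rho)$. Hence $\mu_+$ and $\mu_-$ are its two largest eigenvalues, counted with multiplicity. They differ by Perron--Frobenius, so $\Phi\ne0$.

\smallskip
\noindent\emph{Step 3: $\theta=0$.} Here $\Phi$ is real, and
\[
\Phi=\delta-\kappa_+s_++\kappa_-s_-+R_+-R_-.
\]
By Lemma~\ref{lem:overlap}, both $-\partial_{s_+}\Phi$ and $\partial_{s_-}\Phi$ lie in $[3\kappa/4,5\kappa/4]$. Therefore $\Phi\ge\delta>0$ at $s_+=0$, and $\Phi\le\delta-\kappa\rho/4<0$ at $s_+=2\rho$. There is exactly one zero $S\in(0,2\rho)$, and $S=O(\delta+s_-)$. The displayed formula and the identity $\partial_{s_-}S=-\partial_{s_-}\Phi/\partial_{s_+}\Phi>0$ give \eqref{eq:S}.

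\smallskip
\noindent\emph{Step 4: small $\eps$.} At these zeros $\partial_{s_+}\Im\Phi=0$. The Jacobian determinant of $(\Re\Phi,\Im\Phi)$ in $(s_+,\theta)$ is therefore $\partial_{s_+}\Re\Phi\cdot\partial_\theta\Im\Phi\ne0$. The zeros form a compact curve parametrized by $s_-\in[0,\rho]$. The implicit function theorem continues this curve to $|\eps|\le\eps_D$, analytically and uniquely within a fixed neighborhood, and the strict inequalities persist. Outside that neighborhood, $|\Phi|$ has a positive minimum at $\eps=0$ by compactness. Hence no other zero appears for small $\eps$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
There are $\rho,\delta_0>0$, depending only on $M$, with the following property. If Assumption~\ref{ass} holds and $\delta\le\delta_0$, then there is $\eps_D>0$ such that, for $0\le\eps\le\eps_D$, the solutions of \eqref{eq:LS} are as follows.
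\begin{enumerate}
\item[(i)] For $0<p\le\sqrt{2\rho}$, there are an even and an odd solution $(\hw_\pm,u_\pm)$ with $\langle\vp_\pm,u_\pm\rangle=p$, analytic in $(p,\eps)$. They satisfy $\hw_\pm=\hw_{*,\pm}(\eps)+O(p^2)$, where $\hw_{*,\pm}(\eps)=\lambda_\pm^{-1/2}+O_D(\eps)$ are scaled linear resonances.

\item[(ii)] For $|p_-|\le\sqrt\rho$, there is a solution $(\hw,u)$ with
\[
u=p_+e^{i\theta}\vp_++p_-\vp_-+r,\qquad r\perp\vp_\pm,
\]
and $\|r\|\le C(p_+^2+p_-^2+\ell\eps)(p_++|p_-|)$. Here $p_+>0$, $\theta$ and $\hw$ are analytic in $(p_-^2,\eps)$, and $p_+$ is strictly increasing in $p_-^2$. At $p_-=0$ this solution lies on the even branch, up to a phase, at an amplitude $p_{\rm crit}(\eps)$. For $p_-\ne0$ it is neither even nor odd, and changing the sign of $p_-$ reflects it.

Let $p_*=p_{\rm crit}(0)$, and let $\hw_*$ be the corresponding frequency. Then $\theta=O_D(\eps)$ and
\begin{align*}
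p_*^2&=\frac{\lambda_+-\lambda_-}{3\lambda_-A_{+-}-\lambda_+A_{++}}+O(\delta^2),\\
\hw_*^{-2}&=\lambda_+(1+A_{++}p_*^2)+O(p_*^4),\\
p_+^2&=p_*^2+\frac{\kappa_-}{\kappa_+}\,p_-^2+O(p_*^2p_-^2+p_-^4)+O_D(\eps),\\
\hw^2&=\hw_*^2-\lambda_+\hw_*^4\Big(\frac{\kappa_-}{\kappa_+}A_{++}+3A_{+-}\Big)p_-^2+O(p_*^2p_-^2+p_-^4)+O_D(\eps).
\end{align*}

\item[(iii)] Up to a phase, every nontrivial solution with $\hw\in\Omega$ and $\|u\|^2\le\rho/M$ is listed in \textup{(i)} or \textup{(ii)}. Within this region, every nontrivial solution with $|\langle\vp_+,u\rangle|\le p_{\rm crit}(\eps)$ belongs to \textup{(i)}. The even branch has exactly one secondary bifurcation point there, and the odd branch has none.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $\theta=0$, $p_\pm=p$ and $p_\mp=0$ in \eqref{eq:ansatz}, with $\hw_\pm=\mu_\pm^{-1/2}$. The estimates follow from \eqref{eq:size}, since \eqref{eq:system} is the linear resonance problem when $s=0$.

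For (ii), take $p_+^2=S(p_-^2,\eps)$ and $\theta=\Theta(p_-^2,\eps)$ in \eqref{eq:ansatz}. Then $\mu_+=\mu_-$, so $u$ solves \eqref{eq:LS}. The qualitative statements follow from \eqref{eq:ansatz} and Lemma~\ref{lem:zeros}, and the bound on $r$ follows from \eqref{eq:size}. For $\eps=0$, equations \eqref{eq:mu} and \eqref{eq:S} give the formulas for $p_*$ and $\hw_*$, together with
\[
\frac{d}{ds_-}\,\mu_+\big(S(s_-,0),s_-,0,0\big)=\lambda_+\Big(\frac{\kappa_-}{\kappa_+}A_{++}+3A_{+-}\Big)+O(\delta+s_-).
\]
Integrate this identity and \eqref{eq:S} in $s_-$, and use $\hw^2=1/\mu_+$ and $\delta=O(p_*^2)$. This gives the last two formulas for $\eps=0$. All the functions are analytic in $\eps$, so they change by $O_D(\eps)$ when $\eps>0$.

For (iii), apply Lemma~\ref{lem:capture} and note that $|s|\le\|u\|_2^2\le\rho$. If $p_+p_-=0$, the solution belongs to (i). Otherwise $\Phi=0$, so $s_+=S$ and $\theta=\Theta$ modulo $\pi$. Adding $\pi$ to $\theta$ amounts to changing the signs of $u$ and $p_-$, so the solution belongs to (ii).

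The asymmetric solutions have $p_+>p_{\rm crit}(\eps)>0$. They therefore stay away from the odd branch, and they approach the even branch only as $p_-\to0$. That point lies inside the region, since there $\|u\|^2=O(\delta)+O_D(\eps)<\rho/M$.
\end{proof}

In terms of $\mathcal N=\|u\|_2^2$, the threshold is $\mathcal N_{\rm crit}=\delta/\kappa_++O(\delta^2)+O_D(\eps)$.

\begin{remark}\label{rem:compare}
Besides Assumption~\ref{ass}, Theorem~4.12 of \cite{AL} assumes that $\kappa_+>0$, that $\lambda_+A_{++}>\lambda_-A_{+-}$, and that $\delta/\kappa_+$ is sufficiently small. Since $\kappa_+\le C$, the last hypothesis implies our only smallness condition, $\delta\le\delta_0$. Lemma~\ref{lem:overlap} makes the first inequality automatic. The second is used in \cite{AL} to discard the phase $\pi/2$, and is left unverified there for dilute dimers. Step~2 of Lemma~\ref{lem:zeros} removes the need for it.

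The analysis in \cite{AL} is also local: $\eps$, the two modal coefficients and the remainder $r$ are small, and $\hw$ lies in a window like $\Omega$. The two phases $\theta_0=0,\pi$ of that paper correspond to our two signs of $p_-$.
\end{remark}

\subsection{Two-dimensional case}\label{sec:2d}

In the plane, the principal value of $\mu$ grows like $\ln\tau$ while the others stay bounded. Local uniqueness then rules out symmetry breaking.

\begin{theorem}
Let $d=2$. Suppose that the largest eigenvalue $\lambda_->0$ of $\widetilde K$ is simple with an odd eigenfunction. Put $\Sigma=\sigma(\widetilde K)\setminus\{\lambda_-\}$, and fix $0<\gamma<\dist(\lambda_-,\Sigma)$. There is $r_2>0$ such that the following holds for all large $\tau$. Up to a phase, every nontrivial solution of \eqref{eq:LS} with $\|u\|\le r_2$ and $\dist(\mu,\Sigma)\ge\gamma$ lies on one of two branches of Theorem~\ref{thm:2d}. These are branch \textup{(I)}, which is even, and branch \textup{(II)} for $\lambda_-$, which is odd. In particular, neither branch has a symmetry-breaking bifurcation in this range of amplitudes.
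\end{theorem}

\begin{proof}
If $\mathcal R\vp=\pm\vp$ in Proposition~\ref{prop:one}, then $\pm\mathcal Rv$ solves the same normalized equation as $v$. Uniqueness gives the stated parities.

Now take a solution as in the statement. Since $0\in\Sigma$, we have $|\mu|\ge\gamma$. By \eqref{eq:LS} and \eqref{eq:log}, $|\mu|\le C(\Lambda+|\ln|\mu||)$. Hence $|\mu|=O(\Lambda)$ and $\beta=\Lambda+O(\ln\Lambda)$. Put $\eta=r_2^2+\ln\Lambda/\Lambda$. Applying $P$ and $1-P$ to \eqref{eq:LS} gives
\[
|\mu/\Lambda-1|\,|Pu|\le C\eta\|u\|,\qquad\big\|(\mu-\widetilde K)(1-P)u\big\|\le C\big(|Pu|+\eta\|u\|\big).
\]
If $|\mu/\Lambda-1|\le\sqrt\eta$, the uniqueness in Proposition~\ref{prop:one} places the solution on branch (I). Otherwise $|Pu|\le C\sqrt\eta\,\|u\|$. Lemma~\ref{lem:linear}(b), applied to $(1-P)u$, then gives $|\mu-\lambda_-|\le C\sqrt\eta$. The same uniqueness places the solution on branch (II).
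\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses the cubic identity \eqref{eq:cubic}, the gap below the two leading eigenvalues, and the positivity of the static kernel. Radiation enters only as an analytic perturbation of a nondegenerate zero of $\Phi$. The range of amplitudes covered does not shrink as $\delta\to0$ or $\tau\to\infty$. As in \cite{AL}, large amplitudes and dynamical stability are not addressed. We have also not quantified $\eps_D$, which would require following the zeros of $\Phi$ when $\eps$ is comparable to $\delta$.

\appendix
\section{The dilute regime}\label{app}

\begin{proposition}
Let $D_0\subset\R^3$ be a fixed particle, and let $D$ be the union of $D_0-(L,0,0)$ and its mirror image. For all large $L$, Assumption~\ref{ass} holds with $M$ independent of $L$, and $\delta=O(1/L)$. Hence Theorem~\ref{thm:main} applies.
\end{proposition}

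\begin{proof}
Let $K_0$ be the Newtonian potential of $D_0$, and let $\alpha_0>\alpha_1$ be its two largest eigenvalues. Restrict functions to one particle. The even and odd parts of $K$ then become unitarily equivalent to $K_0\pm E$ on $L^2(D_0)$, where $E$ has a kernel of size $O(1/L)$. By the min--max principle, each part has one eigenvalue $\alpha_0+O(1/L)$, and its other eigenvalues are at most $\alpha_1+O(1/L)$. The largest eigenvalue of $K$ is simple and belongs to the even part. So the second is simple and belongs to the odd part. Moreover, $\delta=O(1/L)$ and $\lambda_--\lambda_2\ge(\alpha_0-\alpha_1)/2$ for large $L$.
\end{proof}

\end{document}
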